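\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ProjProb}{Projection Problem}
\newtheorem*{Hopf}{Hopf's Lemma}
\newtheorem*{Castelnuovo}{Castelnuovo's Inequality}
\newtheorem*{Green}{Green's $H^0$ Lemma}
\newtheorem*{Kleiman}{Kleiman's Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
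\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title{The Projection Problem for Canonical Curves and Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the number of independent quadrics containing a general projection of an arbitrary canonical curve. This solves Hartshorne's projection problem for canonical curves in degree two, and in all degrees for projections to $\PP^r$ with $\binom{r+2}{2} \geq 3g-3$. Maximal rank fails only for certain double covers and for trigonal curves of genus $6$ and $8$. We also prove a uniform version of Max Noether's theorem, and deduce that, with similar exceptions, every curve has a homology basis in which any $3g-3$ entries of the period matrix are local moduli.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g \geq 3$ that is not hyperelliptic, and let $V = H^0(K_X)$. For $3 \leq r \leq g-1$, a general subspace $V_{r+1} \subset V$ of dimension $r+1$ embeds $X$ in $\PP^r$, as a general projection of its canonical model. The equations of degree $m$ of the image form the kernel of
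\[
\mu_m : \Sym^m V_{r+1} \rightarrow H^0(mK_X),
\]
and the image is said to have \emph{maximal rank} if each $\mu_m$ is injective or surjective. For $r = g-1$ these maps are all surjective, by Max Noether's theorem. Hartshorne conjectured, in his work on space curves, that general projections of projectively normal curves have maximal rank \cite{Hartshorne80}. There are exceptions, so the question takes the following form.

\begin{ProjProb}
Given a projectively normal curve, determine whether its general projection to $\PP^r$ has maximal rank.
\end{ProjProb}

\noindent Our main result solves this problem in degree two for every canonical curve and every $r$, and gives the exact rank when it is not maximal.

\begin{theorem} \label{thm:main}
Let $X$ be a nonhyperelliptic curve of genus $g$, and let $V_{r+1} \subset H^0(K_X)$ be a general subspace of dimension $r+1$. If $X$ is trigonal and $(g,r)$ is $(6,4)$ or $(8,5)$, then $\mu_2$ has rank $3g-4$. In all other cases, the rank of $\mu_2$ is
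\[
\min \left\{ \binom{r+2}{2}, \ \ 3g-3, \ \ 2g-1+r\gamma - \binom{\gamma}{2} \right\},
\]
where $\gamma$ ranges over the genera $\gamma \leq r+1$ of curves doubly covered by $X$, if there are any.
\end{theorem}

When there are enough quadrics, the answer in degree two determines the answer in every degree.

\begin{theorem} \label{thm:allm}
Suppose $3 \leq r \leq g-1$ and $\binom{r+2}{2} \geq 3g-3$. Then the general projection of the canonical model of $X$ to $\PP^r$ fails to have maximal rank if and only if either
\begin{enumerate}
\item $X$ is a double cover of a curve of genus $\gamma \leq r+1$ with $r\gamma - \binom{\gamma}{2} < g-2$, or
\item $X$ is trigonal and $(g,r)$ is $(6,4)$ or $(8,5)$.
\end{enumerate}
\end{theorem}

\noindent This covers all $r \geq \sqrt{6g}$. We do not settle the problem in degrees $m \geq 3$ when $\binom{r+2}{2} < 3g-3$.

\medskip

Theorem~\ref{thm:main} is one case of a statement about more general sets of products. A \emph{shape} is a set $\lambda$ of pairs $(i,j)$, with $1 \leq i \leq j \leq g$, that contains, along with $(i,j)$, every such pair $(i',j')$ with $i' \leq i$ and $j' \leq j$. The pairs with first entry $i$ form its $i$th \emph{row}, and $n_\gamma(\lambda)$ denotes the number of pairs in the first $\gamma$ rows. Let $\rk(\lambda)$ be the dimension of the span of
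\[
\{ \omega_i \omega_j \mid (i,j) \in \lambda \} \subset H^0(2K_X),
\]
for a general basis $\omega_1, \ldots, \omega_g$ of $V$. We write $\Delta_k$ for the shape consisting of all pairs with $j \leq k$.

\begin{theorem} \label{thm:shapes}
Let $X$ be a nonhyperelliptic curve of genus $g$, and let $\lambda$ be a shape. If $X$ is trigonal and $(g,\lambda)$ is $(6,\Delta_5)$ or $(8,\Delta_6)$, then $\rk(\lambda) = 3g-4$. In all other cases,
\[
\rk(\lambda) = \min \left\{ \#\lambda, \ \ 3g-3, \ \ n_\gamma(\lambda) + 2g-1-\gamma \right\},
\]
where $\gamma$ ranges over the genera of curves doubly covered by $X$.
\end{theorem}

\noindent Since $n_\gamma(\Delta_{r+1})$ is $(r+1)\gamma - \binom{\gamma}{2}$ for $\gamma \leq r+1$, and is $\# \Delta_{r+1}$ for larger $\gamma$, the case $\lambda = \Delta_{r+1}$ is Theorem~\ref{thm:main}.

Noether's theorem says that some $3g-3$ of the products $\omega_i\omega_j$ form a basis for the quadratic differentials. By considering all shapes at once, we show that usually any $3g-3$ of them do.

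\begin{theorem} \label{thm:uniform}
Let $X$ be a curve of genus $g \geq 3$ that is neither a double cover of a curve of genus less than $\frac{1}{2}\sqrt{g}$ nor a trigonal curve of genus $6$ or $8$. Let $B$ be any subspace of $\Sym^2 V$. Then a general $\GL(V)$-translate of $B$ maps to $H^0(2K_X)$ with maximal rank. In particular, for a general basis of $V$, any $3g-3$ of the products $\omega_i\omega_j$, $i \leq j$, form a basis for $H^0(2K_X)$.
\end{theorem}

Rauch proved that, near a nonhyperelliptic curve, some $3g-3$ entries of the period matrix are local moduli \cite{Rauch55}. The following corollary addresses the question of which entries may be used.

\begin{corollary} \label{cor:periods}
Let $X$ be as in Theorem~\ref{thm:uniform}. Then there is a symplectic basis for $H_1(X,\ZZ)$ such that any $3g-3$ of the periods $\tau_{ij}$, $i \leq j$, are local coordinates on Teichm\"uller space at $X$.
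\end{corollary}

\begin{remark}
Ballico and Ellia proved that general projections of linearly normal curves to $\PP^r$ have maximal rank when the degree is sufficiently large in terms of $g$ and $r$ \cite{BallicoEllia87}. Larson proved that a general linear series on a general curve has maximal rank \cite{Larson17}. Neither result applies to proper subseries of the canonical series, which are special and incomplete. For arbitrary curves, the closest earlier results that we know are Noether's theorem and the theorem in \cite[Theorem~1.1]{Gieseker92}, with a proof credited to Lazarsfeld, that $V_3 \otimes V \rightarrow H^0(2K_X)$ is surjective for general $V_3$. The latter is the case of Theorem~\ref{thm:shapes} where $\lambda$ consists of three full rows. For a very general curve, Corollary~\ref{cor:periods} is close in spirit to the Ax--Schanuel theorem of \cite{MPT19}, and can presumably be derived from it. Our results concern each individual curve, with explicit exceptions.
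\end{remark}

The proof treats linear functionals on $H^0(2K_X)$ as symmetric bilinear forms on $V$. These are the infinitesimal variations of Hodge structure of $X$, and their stratification by rank goes back to Griffiths \cite{Griffiths83}. The main geometric step is Theorem~\ref{thm:rank}, which says that those of rank $\rho$ depend on at most $3\rho$ parameters, apart from components that come from double covers. The main combinatorial step, in \S\ref{sec:orbits}, is a matching lower bound on the number of conditions that a shape imposes on forms of rank $\rho$. Kleiman's transversality theorem then shows that no nonzero functional annihilates the given products.

\section{Preliminaries} \label{sec:prelim}

Throughout, $X$ is a nonhyperelliptic curve of genus $g \geq 3$ over $\CC$. For spaces of sections $U$ and $U'$, we write $UU'$ for the span of their products. We use the following standard results.

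\begin{Hopf} \cite[Chapter~III]{ACGH}
Let $A$ and $B$ be nonzero finite dimensional complex vector spaces. If a bilinear map on $A \times B$ is nonzero on every pair of nonzero vectors, then its image spans a space of dimension at least $\dim A + \dim B - 1$.
\end{Hopf}

\begin{Castelnuovo} \cite[Chapter~III, \S2]{ACGH}
A nondegenerate integral curve of degree $a$ in $\PP^{c-1}$, with $c \geq 3$, imposes at least $c + \min\{a, 2c-3\}$ conditions on quadrics.
\end{Castelnuovo}

\begin{Green} \cite[Theorem~4.e.1]{Green84}
Let $A$ and $M$ be line bundles on a smooth projective curve, and let $U \subset H^0(A)$ be basepoint free. If $h^1(M-A) \leq \dim U - 2$, then $U \otimes H^0(M) \rightarrow H^0(A+M)$ is surjective.
\end{Green}

\begin{Kleiman} \cite{Kleiman74}
Let a connected algebraic group act transitively on a variety, and let $Z$ and $O$ be irreducible locally closed subvarieties. Then the intersection of $Z$ with a general translate of $O$ is empty or has pure dimension $\dim Z - \codim O$.
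\end{Kleiman}

\begin{proof}[Proof of Theorem~\ref{thm:allm}, assuming Theorem~\ref{thm:main}]
Since $\binom{r+2}{2} \geq 3g-3$, the map $\mu_2$ has maximal rank if and only if it is surjective. By Theorem~\ref{thm:main}, this fails exactly in cases (1) and (2). Suppose $\mu_2$ is surjective. For $m \geq 2$ we have $h^1((m-1)K_X) \leq 1 \leq r-1$, so Green's lemma gives
\[
V_{r+1} \, H^0(mK_X) = H^0((m+1)K_X).
\]
By induction, $\mu_m$ is surjective for all $m \geq 2$. The map $\mu_1$ is injective.
\end{proof}

\begin{notation}
Let $W = H^0(2K_X)^*$, which has dimension $3g-3$. By Noether's theorem, the rule $\xi(u,v) = \xi(uv)$ embeds $W$ in the space of symmetric bilinear forms on $V$. Let $R_\rho$ be the variety of all symmetric forms on $V$ of rank exactly $\rho$, and let
\[
W_\rho = W \cap R_\rho .
\]
We always write $c = g - \rho$ for the dimension of the kernel. The group $\GL(V)$ acts transitively on $R_\rho$, which has codimension $\binom{c+1}{2}$ in the space of symmetric forms.

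A basis $\omega_1, \ldots, \omega_g$ is \emph{adapted} to a complete flag $V_\bullet$ in $V$ if $\omega_1, \ldots, \omega_i$ span $V_i$ for all $i$. For a shape $\lambda$, let $S_\lambda \subset \Sym^2 V$ be the span of the monomials $\omega_i\omega_j$ with $(i,j) \in \lambda$. It depends only on $\lambda$ and the flag.
\end{notation}

We also recall the structure of a double cover $f: X \rightarrow Y$, where $Y$ has genus $\gamma$. Note that $\gamma \geq 1$, and that $X$ has only finitely many involutions. There is a line bundle $M$ of degree $g-1$ on $Y$ such that $K_X = f^*M$ and $f_*K_X = K_Y \oplus M$. The anti-invariant differentials and the invariant quadratic differentials are
\[
V^- = f^*H^0(M) \quad \mbox{and} \quad H^+ = f^*H^0(2M),
\]
respectively. We have $V^-V^- \subset H^+$, and
\begin{equation} \label{eq:dims}
\dim V^- = g-\gamma, \qquad \dim H^+ = 2g-1-\gamma, \qquad \dim H^0(2K_X)/H^+ = g+\gamma-2.
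\end{equation}

\section{Two obstructions to maximal rank} \label{sec:obstructions}

Here we prove the upper bounds in Theorem~\ref{thm:shapes}. The bounds $\rk(\lambda) \leq \#\lambda$ and $\rk(\lambda) \leq 3g-3$ are clear.

\begin{lemma} \label{lem:double}
If $X$ is a double cover of a curve of genus $\gamma$, then
\[
\rk(\lambda) \leq n_\gamma(\lambda) + 2g-1-\gamma .
\]
\end{lemma}

\begin{proof}
For a general flag we have $V = V_\gamma \oplus V^-$, so there is an adapted basis with $\omega_i \in V^-$ for all $i > \gamma$. Every product outside the first $\gamma$ rows then lies in $H^+$, and the bound follows from (\ref{eq:dims}).
\end{proof}

\begin{lemma} \label{lem:trigonal}
If $X$ is trigonal and $(g,k)$ is $(6,5)$ or $(8,6)$, then $\rk(\Delta_k) \leq 3g-4$.
\end{lemma}

\begin{proof}
In both cases $\#\Delta_k = 3g-3$ and $2(g-k) = g-4$. Let $T$ be the trigonal line bundle, with sections $p_1$ and $p_2$. The sections $s$ of $K_X - T$ such that $p_1s$ and $p_2s$ lie in $V_k$ form a space of dimension at least $(g-2) - 2(g-k) = 2$. If $s_1$ and $s_2$ are independent in this space, then
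\[
(p_1s_1)(p_2s_2) - (p_1s_2)(p_2s_1) \in \Sym^2 V_k
\]
maps to zero in $H^0(2K_X)$. This element is nonzero, because $p_1s_1$ is proportional to neither $p_1s_2$ nor $p_2s_1$.
\end{proof}

\begin{example}
If $X$ is bielliptic, then $\mu_2$ has rank at most $2g-1+r$, so it is not surjective for $r < g-2$. More generally, the least $r$ with $\binom{r+2}{2} \geq 3g-3$ satisfies $r < \sqrt{6g}$. For this $r$, Lemma~\ref{lem:double} shows that maximal rank fails for all double covers of curves of genus $\gamma \leq (g-2)/\sqrt{6g}$. Thus the bound $\frac{1}{2}\sqrt{g}$ in Theorem~\ref{thm:uniform} has the correct order of magnitude.
\end{example}

\section{Forms of fixed rank} \label{sec:rank}

In this section we bound the dimension of $W_\rho$. The starting point is the usual tangent space computation for linear spaces of matrices, as in \cite{Eisenbud88}. Suppose $\xi + \varepsilon\eta$ is a first order deformation of $\xi$ inside $R_\rho$. Each $u \in \ker \xi$ lifts to an element $u + \varepsilon u'$ of the deformed kernel, and
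\begin{equation} \label{eq:tangent}
\eta(u,v) = -\xi(u',v) \quad \mbox{for all } v \in V.
\end{equation}

\begin{lemma} \label{lem:square}
Let $Z$ be an irreducible component of $W_\rho$, let $\xi \in Z$, and let $U = \ker \xi$. Then
\[
\dim Z \leq 3g-3 - \dim UU .
\]
\end{lemma}

\begin{proof}
By (\ref{eq:tangent}), every tangent vector $\eta \in W$ to $Z$ at $\xi$ annihilates $UU$.
\end{proof}

\begin{theorem} \label{thm:rank}
Let $Z$ be an irreducible component of $W_\rho$, with $c = g-\rho \geq 2$. Then one of the following holds.
\begin{enumerate}
\item We have $\dim Z \leq 3\rho$.
\item We have $c \geq 5$, and there is a double cover $X \rightarrow Y$, with $Y$ of genus $\gamma$, such that $\ker \xi \subset V^-$ for all $\xi \in Z$, and
\[
\dim Z \leq (g+\gamma-2) + 2(\rho - 2\gamma).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\dim Z > 3\rho$. By Lemma~\ref{lem:square}, the kernel $U$ of every $\xi \in Z$ satisfies
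\[
\dim UU \leq 3c-4.
\]
This is impossible for $c = 2$, so $c \geq 3$.

\medskip

\noindent \emph{Step 1: The kernel is pulled back from another curve.} Let $D$ be the base divisor of $U$. The map $X \rightarrow \PP^{c-1}$ given by $U$ factors through a map $f : X \rightarrow Y$ to the normalization of its image. Let $e$ be the degree of $f$, let $\gamma$ be the genus of $Y$, and let $A$ be the pullback of $\cO(1)$ to $Y$, of degree $a \geq 2$. Then $f^*A = K_X - D$.

Castelnuovo's inequality gives $a \leq 2c-4$. Hence $h^0(A) \geq c \geq \frac{a}{2} + 2$, and $A$ is nonspecial, by Clifford's theorem. Since $K_X - D$ is special, it follows that $e \geq 2$. Let
\[
\tU = f^*H^0(A) \subset H^0(K_X - D) \subset V.
\]
Then $U \subset \tU$. Writing $\dim \tU = c+j$, the Riemann--Roch theorem gives
\begin{equation} \label{eq:j}
j + \gamma = a+1-c \leq c-3.
\end{equation}

\medskip

\noindent \emph{Step 2: Counting the spaces $\tU$.} Fix $e$, $\gamma$, and $a$. The space $\tU$ is determined by $f$, $A$, and $D$. If $\gamma \geq 1$, there are only countably many choices for $f$, up to isomorphism of the target. If $\gamma = 0$, then $f^*\cO(2)$ is special, because $a \geq 2$. By Clifford's theorem, $f$ then depends on at most $h^0(f^*T_{\PP^1}) - 3 \leq e-2$ parameters, up to automorphisms of $\PP^1$. The line bundle $A$ depends on at most $\gamma$ parameters. The divisor $D$ is special, so $\dim |D| \leq \frac{1}{2}\deg D = g-1-\frac{ea}{2}$. Therefore, the spaces $\tU$ with these invariants lie in countably many subvarieties $\cU$ of a Grassmannian, each satisfying
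\begin{equation} \label{eq:family}
\dim \cU \leq (e-2) + \gamma + \left( g-1-\frac{ea}{2} \right).
\end{equation}

Since $\CC$ is uncountable, we can fix $e$, $\gamma$, $a$, and $\cU$ so that the corresponding forms $\xi$ are Zariski dense in $Z$. Let $\cZ$ be an irreducible component, dominating $Z$, of the closure in $Z \times \cU$ of the set of resulting pairs $(\xi, \tU)$. Let $\cZ^\circ$ be the set of those resulting pairs that are smooth points of $\cZ$. It is dense in $\cZ$.

Fix $(\xi, \tU) \in \cZ^\circ$, and let
\[
U' = \{ v \in V \mid \xi(\tU, v) = 0 \}.
\]
This space contains $U$, and has dimension $g-j$, because $\xi$ is nondegenerate on $V/U$. For a tangent vector $(\eta, 0)$ to $\cZ$, along which $\tU$ does not move, the vector $u'$ in (\ref{eq:tangent}) lies in $\tU$, so $\eta$ annihilates $UU'$. Such tangent vectors form a subspace of codimension at most $\dim \cU$ in the tangent space to $\cZ$. Hence
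\begin{equation} \label{eq:refined}
\dim Z \leq 3g-3 - \dim UU' + \dim \cU.
\end{equation}

\medskip

\noindent \emph{Step 3: The space $U'$ is also pulled back from $Y$.} Let $F$ be the function field of $Y$, choose a nonzero $u \in U$, and let $E = V \cap Fu$, the intersection being taken in the space of rational differentials on $X$. Note that $\tU \subset E$. We claim that $U' \subset E$.

Suppose not. Then $U' \cap E$ and $U'/(U' \cap E)$ are both nonzero. Multiplication by $U$ takes the first of these into $Fu^2$. It takes the second into the space of rational quadratic differentials modulo $Fu^2$. Both pairings are nonzero on every pair of nonzero vectors, so two applications of Hopf's lemma give
\[
\dim UU' \geq (g-j) + 2(c-1).
\]
Substituting this and (\ref{eq:family}) in (\ref{eq:refined}), and using $j + \gamma = a+1-c$, we get
\[
\dim Z \ \leq \ 3g-3c-3+a+e-\frac{ea}{2} \ = \ 3\rho - 1 - \frac{(e-2)(a-2)}{2}.
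\]
This contradicts the assumption that $\dim Z > 3\rho$, and proves the claim.

\medskip

\noindent \emph{Step 4: The map $f$ is a double cover.} By Step 3, we have $\dim E \geq g-j$. By (\ref{eq:j}), we also have $\dim E \geq c+j \geq 2j+3$. Therefore $3 \dim E \geq 2g+3$. On the other hand, the moving part of the linear series $E$ is pulled back from a series of degree at most $(2g-2)/e$ on $Y$, so
\[
\dim E \leq \frac{2g-2}{e} + 1.
\]
These inequalities force $e = 2$. In particular, $\gamma \geq 1$.

If the trace of $u$ were nonzero, then the trace map, which is $F$-linear, would embed $E$ in $H^0(K_Y)$. This is impossible, since $\dim E \geq c > \gamma$. So $u$ is anti-invariant, and $E = V^-$. Thus $U \subset V^-$. The inclusion $U' \subset V^-$ gives $j \geq \gamma$, and hence $c \geq 2\gamma+3 \geq 5$, by (\ref{eq:j}).

\medskip

\noindent \emph{Step 5: The dimension bound.} Regard $U$ as a subspace of $H^0(M)$, with base divisor $D'$ on $Y$. Then $A = M - D'$, and
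\[
\deg D' = g-1-a = \rho - j - \gamma \leq \rho - 2\gamma.
\]
Since $h^1(D') \leq \gamma \leq c-2$, Green's lemma gives $U \, H^0(M) = H^0(2M-D')$. So the restriction of $\xi$ to $H^+ = H^0(2M)$ annihilates $H^0(2M-D')$. The functionals on $H^+$ that have this property for some effective $D'$ of degree at most $\rho - 2\gamma$ form a set of dimension at most $2(\rho - 2\gamma)$. By (\ref{eq:dims}), their extensions to $H^0(2K_X)$ form a set of dimension at most $(g+\gamma-2) + 2(\rho-2\gamma)$.

Steps 3, 4, and 5 apply at every point of $\cZ^\circ$. Since $X$ has finitely many involutions, a single double cover works for a dense subset of $Z$. The dimension bound in (2) follows. The condition $\ker \xi \subset V^-$ is closed in $W_\rho$, so it holds on all of $Z$.
\end{proof}

\section{Shapes and Borel orbits} \label{sec:orbits}

This section is independent of the curve. Fix a complete flag $V_\bullet$, and consider the action of its stabilizer, a Borel subgroup of $\GL(V)$, on $R_\rho$. The orbits are indexed by partial involutions \cite{Szechtman07, BagnoCherniavsky12}. Precisely, for each $\xi \in R_\rho$ there are an adapted basis, a set $I \subset \{1, \ldots, g\}$ of size $\rho$, and an involution $\pi$ of $I$, such that
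\[
\xi(\omega_i, \omega_j) = \left\{ \begin{array}{ll} 1 & \mbox{if $i \in I$ and $j = \pi(i)$,} \\ 0 & \mbox{otherwise.} \end{array} \right.
\]
Indeed, take the least $i$ with $\omega_i \notin \ker \xi$, and the least $j$ with $\xi(\omega_i,\omega_j) \neq 0$. Rescale, and if $j > i$ add a multiple of $\omega_i$ to make $\omega_j$ isotropic. The other basis vectors can then be made orthogonal to $\omega_i$ and $\omega_j$ without changing the flag, and one continues by induction.

\begin{notation}
We write $O_\pi$ for the orbit of this form. Let $J = \{ k_1 < \cdots < k_c \}$ be the complement of $I$, so the vectors $\omega_k$ with $k \in J$ span $\ker \xi$. Set $\pi(k) = \infty$ for $k \in J$. The \emph{diagram} of $\pi$ is
\[
D(\pi) = \{ (i,j) \mid i \leq j, \ \pi(i) > j, \mbox{ and } \pi(j) > i \}.
\]
We identify $(i,j)$ with the unordered pair $\{i,j\}$. The diagram contains all $\binom{c+1}{2}$ pairs from $J$. Let $d(\pi)$ be the number of its other pairs. Finally, for $s \in I$, let
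\[
\kappa(s) = \# \{ k \in J \mid k < s \}.
\]
\end{notation}

\begin{lemma} \label{lem:codim}
The codimension of $O_\pi$ in $R_\rho$ is at least $d(\pi)$. If some form in $O_\pi$ annihilates $S_\lambda$, then $\lambda \subset D(\pi)$.
\end{lemma}

\begin{proof}
A tangent vector to $O_\pi$ at $\xi$ has entries $\xi(\phi\omega_i, \omega_j) + \xi(\omega_i, \phi\omega_j)$, where $\phi$ is an endomorphism preserving the flag. These entries vanish for $(i,j) \in D(\pi)$. So $O_\pi$ has codimension at least $\# D(\pi) = d(\pi) + \binom{c+1}{2}$ in the space of all symmetric forms, which proves the first statement.

If $\xi$ annihilates $S_\lambda$, then $\lambda$ contains no pair $\{s, \pi(s)\}$ with $s \in I$. Let $(i,j) \in \lambda$. Since $\lambda$ is a shape, $\pi(i) \leq j$ would give $\{i, \pi(i)\} \in \lambda$, and $\pi(j) \leq i$ would give $\{\pi(j), j\} \in \lambda$. Hence $(i,j) \in D(\pi)$.
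\end{proof}

For the rest of this section, we assume that $\rho \geq 1$ and that $\lambda \subset D(\pi)$ is a shape with $\#\lambda = 3g-3$. Let
\[
\lambda_J = \{ (a,b) \mid (k_a, k_b) \in \lambda \}.
\]
This is a shape on the indices $1, \ldots, c$, and
\begin{equation} \label{eq:first}
d(\pi) \geq 3g-3 - \#\lambda_J.
\end{equation}
For $s \in I$ and $k \in J$, the pair $\{\pi(s), k\}$ is in the diagram if and only if $k < s$. This gives a second bound,
\begin{equation} \label{eq:second}
d(\pi) \geq \sum_{s \in I} \kappa(s) + \# \{ (i,j) \in \lambda \mid i, j \in I \}.
\end{equation}
When $\lambda_J$ is large, we use (\ref{eq:second}) together with the following observation.

\begin{lemma} \label{lem:partner}
Suppose $(a,b) \in \lambda_J$. If $s \in I$ and $\kappa(s) < a$, then $\kappa(\pi(s)) \geq b$.
\end{lemma}

\begin{proof}
Otherwise $s < k_a$ and $\pi(s) < k_b$, so $\{s, \pi(s)\} \in \lambda$. But this pair is not in $D(\pi)$.
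\end{proof}

The next two propositions match the two cases of Theorem~\ref{thm:rank}.

\begin{proposition} \label{prop:three}
Suppose $c \geq 2$. Then $d(\pi) \geq 3\rho - 1$. If equality holds, then $c = 4$ and $\lambda = \Delta_k$, where $(g,k)$ is $(6,5)$ or $(8,6)$, and $J \subset \{1, \ldots, k\}$.
\end{proposition}

\begin{proof}
If $\#\lambda_J \leq 3c-3$, then (\ref{eq:first}) gives $d(\pi) \geq 3\rho$. So assume $\#\lambda_J \geq 3c-2$. The first three rows of $\lambda_J$ contain at most $3c-3$ pairs, so $c \geq 4$ and $(4,4) \in \lambda_J$. By Lemma~\ref{lem:partner}, we have $\kappa(\pi(s)) \geq 4$ whenever $s \leq \pi(s)$.

\medskip

\noindent \emph{Case 1:} Suppose $c \geq 5$. Then $(2,5) \in \lambda_J$, since otherwise $\#\lambda_J \leq c+6 < 3c-2$. Each fixed point of $\pi$ contributes at least $4$ to (\ref{eq:second}). Consider a two-cycle $s < \pi(s)$. If $\kappa(s) \geq 2$, then it contributes at least $6$. If $\kappa(s) \leq 1$, then $\kappa(\pi(s)) \geq 5$ by Lemma~\ref{lem:partner}, and $(s,s) \in \lambda$ because $s < k_2$, so again it contributes at least $6$. Hence $d(\pi) \geq 3\rho$.

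\medskip

\noindent \emph{Case 2:} Suppose $c = 4$. Let $t$ be the number of elements $s \in I$ with $\kappa(s) \leq 3$. Their images under $\pi$ have $\kappa = 4$, so $\rho \geq 2t$. These $t$ elements are less than $k_4$, so all $\binom{t+1}{2}$ pairs formed from them are in $\lambda$. By (\ref{eq:second}),
\[
d(\pi) \ \geq \ 4(\rho - t) + \binom{t+1}{2} \ = \ 3\rho + (\rho - 2t) + \frac{t(t-3)}{2} \ \geq \ 3\rho - 1.
\]
If $d(\pi) = 3\rho - 1$, then $\rho = 2t$ and $t$ is $1$ or $2$. In this case $g = 2t+4$ and $k_4 = t+4$. So $\lambda$ contains $\Delta_{t+4}$, which has exactly $3g-3$ elements, and the proposition follows with $k = t+4$.
\end{proof}

\begin{proposition} \label{prop:two}
Suppose $c \geq 5$ and $\gamma \geq 1$. If $\{1, \ldots, \gamma\} \subset I$ and $n_\gamma(\lambda) \geq g+\gamma-2$, then
\[
d(\pi) \geq (g+\gamma-2) + 2(\rho - 2\gamma).
\]
\end{proposition}

\begin{proof}
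The right hand side is equal to $3g-3 - (2c+3\gamma-1)$. If $(2,4) \notin \lambda_J$, then $\#\lambda_J \leq c+3$, and the proposition follows from (\ref{eq:first}).

Suppose $(2,4) \in \lambda_J$. Then Lemma~\ref{lem:partner} gives $\kappa(s) + \kappa(\pi(s)) \geq 4$ for all $s \in I$. Let $I'$ be obtained from $I$ by removing $1, \ldots, \gamma$ and their images under $\pi$. This set is stable under $\pi$, and has at least $\rho - 2\gamma$ elements. Therefore, the diagram contains at least $2(\rho - 2\gamma)$ pairs $\{\pi(s), k\}$ with $s \in I'$ and $k \in J$. None of them is in the first $\gamma$ rows. The diagram also contains the $n_\gamma(\lambda)$ pairs in the first $\gamma$ rows of $\lambda$, and each of these has an entry in $I$. Adding the two counts proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:shapes} in the surjective case} \label{sec:surjective}

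We say that $(X,\lambda)$ is a \emph{trigonal exception} if $X$ is trigonal and $(g,\lambda)$ is $(6,\Delta_5)$ or $(8,\Delta_6)$. To handle the case of equality in Proposition~\ref{prop:three}, we count quadrics of small rank in terms of pencils, following Andreotti and Mayer \cite{AndreottiMayer67}.

\begin{lemma} \label{lem:rankfour}
Suppose $(g,k)$ is $(6,5)$ or $(8,6)$, and $X$ is neither trigonal nor a smooth plane quintic. Then, for general $V_k$, no nonzero quadric of rank at most $4$ in $\Sym^2 V_k$ contains the canonical curve.
\end{lemma}

\begin{proof}
The canonical curve is irreducible and nondegenerate, so such a quadric has rank $q = 3$ or $4$. It lies in $\Sym^2 V_k$ if and only if $V_k$ contains a certain $q$-dimensional subspace, which is a condition of codimension $q(g-k) = q(g-4)/2$. So it suffices to show that the quadrics of rank $4$ containing $X$ depend on at most $2g-9$ parameters, and those of rank $3$ on at most $g-4$.

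A ruling of the quadric cuts out a basepoint free pencil in $H^0(L)$, for some line bundle $L$, and we may choose the ruling so that $e = \deg L \leq g-1$. Write $h^0(L) = n+1$, so $h^0(K_X - L) = g-e+n \geq 2$. The hypothesis says that $X$ has Clifford index at least $2$, so $e - 2n \geq 2$. By Martens' theorem \cite[Chapter~IV, \S5]{ACGH}, the line bundle $L$ depends on at most $e-2n-1$ parameters.

A quadric of rank $4$ is determined by $L$, a pencil in $H^0(L)$, and a pencil in $H^0(K_X - L)$. The number of parameters is at most
\[
(e-2n-1) + 2(n-1) + 2(g-e+n-2) = 2g-7-(e-2n) \leq 2g-9.
\]
A quadric of rank $3$ is determined by $L$, a pencil in $H^0(L)$, and a divisor in $|K_X - 2L|$. Hopf's lemma gives $h^0(K_X - 2L) \leq h^0(K_X - L) - n = g-e$. So the number of parameters is at most $(e-2n-1) + 2(n-1) + (g-e-1) = g-4$.
\end{proof}

\begin{proposition} \label{prop:surjective}
Let $\lambda$ be a shape such that $\#\lambda \geq 3g-3$, and $n_\gamma(\lambda) \geq g+\gamma-2$ whenever $X$ is a double cover of a curve of genus $\gamma$. If $(X,\lambda)$ is not a trigonal exception, then $\rk(\lambda) = 3g-3$.
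\end{proposition}

\begin{proof}
The first $3g-3$ pairs of $\lambda$, in lexicographic order, form a shape that satisfies the same inequalities. If this smaller shape is $\Delta_k$, then $(1,k+1) \notin \lambda$, so $\lambda = \Delta_k$. We may therefore assume that $\#\lambda = 3g-3$.

Suppose first that $X$ is a smooth plane quintic and $\lambda = \Delta_5$. The six quadrics containing the canonical curve are those containing the Veronese surface, namely the entries of the adjugate of a symmetric $3 \times 3$ matrix. The adjugate map $\CC^6 \rightarrow \CC^6$ is dominant, so its differential at a general point is invertible. Hence no nonzero quadric containing $X$ is singular at a general point of $\PP^5$. This says that $\Sym^2 V_5 \rightarrow H^0(2K_X)$ is injective, so $\rk(\lambda) = 15$, as required. We exclude this case from now on.

We must show that, for a general flag, no nonzero $\xi \in W$ annihilates $S_\lambda$. By Lemma~\ref{lem:codim}, such a form lies in $Z \cap O_\pi$, where $Z$ is an irreducible component of some $W_\rho$ with $\rho \geq 1$, and $\lambda \subset D(\pi)$. There are finitely many choices for $Z$ and $\pi$. Fix one, and suppose that $Z \cap O_\pi$ is nonempty for a general flag.

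As the flag varies, $O_\pi$ runs through its $\GL(V)$-translates in $R_\rho$. The intersection $Z \cap O_\pi$ is stable under multiplication by nonzero scalars, so it has positive dimension. By Kleiman's theorem and Lemma~\ref{lem:codim},
\begin{equation} \label{eq:excess}
\dim Z > d(\pi).
\end{equation}
We consider three cases.

\medskip

\noindent \emph{Case 1:} Suppose $c \leq 1$. Lemma~\ref{lem:square} gives $\dim Z \leq 3g-3-c$, and (\ref{eq:first}) gives $d(\pi) \geq 3g-3-c$. This contradicts (\ref{eq:excess}).

\medskip

\noindent \emph{Case 2:} Suppose $Z$ is as in part (2) of Theorem~\ref{thm:rank}. The flag is general, so $V_\gamma \cap V^- = 0$. Since the kernel of a form in $Z \cap O_\pi$ lies in $V^-$, none of the indices $1, \ldots, \gamma$ is in $J$. Proposition~\ref{prop:two} then gives $d(\pi) \geq \dim Z$, which contradicts (\ref{eq:excess}).

\medskip

\noindent \emph{Case 3:} Suppose $c \geq 2$ and $\dim Z \leq 3\rho$. By (\ref{eq:excess}) and Proposition~\ref{prop:three}, we have $\dim Z = 3\rho$, $c = 4$, and $\lambda = \Delta_k$, where $(g,k)$ is $(6,5)$ or $(8,6)$. Moreover, the kernel $U$ of a form in $Z \cap O_\pi$ lies in $V_k$. Lemma~\ref{lem:square} gives
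\[
\dim UU \leq 3g-3-3\rho = 9,
\]
whereas $\Sym^2 U$ has dimension $10$. So a nonzero quadric of rank at most $4$ in $\Sym^2 V_k$ contains $X$. For these values of $g$ and $\lambda$, we have excluded trigonal curves and plane quintics, so this contradicts Lemma~\ref{lem:rankfour}.
\end{proof}

\section{Proof of Theorem~\ref{thm:shapes} in the remaining cases} \label{sec:general}

We reduce to the surjective case by enlarging the shape.

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
The upper bounds were proved in \S\ref{sec:obstructions}. Suppose $(X,\lambda)$ is not a trigonal exception, and write the minimum in the statement of the theorem as $3g-3-t$, with $t \geq 0$. Then
\[
\#\lambda + t \geq 3g-3 \quad \mbox{and} \quad n_\gamma(\lambda) + t \geq g+\gamma-2,
\]
for the genus $\gamma$ of every curve doubly covered by $X$.

Let $\lambda^+$ be obtained by adding to $\lambda$ the first $t$ pairs that it does not contain, in lexicographic order, or all of them if there are fewer than $t$. This is the union of $\lambda$ with an initial segment, so it is a shape. Since $\binom{g+1}{2} \geq 3g-3$, we have $\#\lambda^+ \geq 3g-3$. For each $\gamma$, either $n_\gamma(\lambda^+) = n_\gamma(\lambda) + t$ or the first $\gamma$ rows of $\lambda^+$ are full. Since $1 \leq \gamma \leq g$, in both cases $n_\gamma(\lambda^+) \geq g+\gamma-2$.

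If $\lambda^+ = \Delta_k$ with $1 < k < g$, then its first row is not full, so all of the added pairs are in that row. Then $(k,k) \in \lambda$, and $\lambda = \lambda^+$. Therefore $(X,\lambda^+)$ is not a trigonal exception. By Proposition~\ref{prop:surjective},
\[
\rk(\lambda) \geq \rk(\lambda^+) - t = 3g-3-t.
\]

Finally, suppose $(X,\Delta_k)$ is a trigonal exception, and let $\lambda^+ = \Delta_k \cup \{(1,k+1)\}$. Its first row has $k+1 \geq g-1$ pairs, so $n_\gamma(\lambda^+) \geq \min\{g+\gamma-2, \, 3g-2\}$ for all $\gamma \geq 1$. Proposition~\ref{prop:surjective} applies to $\lambda^+$, and gives $\rk(\Delta_k) \geq 3g-4$.
\end{proof}

\section{Max Noether's theorem and periods} \label{sec:periods}

We now pass from shapes to arbitrary subspaces, by the Borel degeneration familiar from the theory of generic initial ideals.

\begin{lemma} \label{lem:rows}
Let $\lambda$ be a shape with $\#\lambda = 3g-3$, and suppose $\frac{1}{2}\sqrt{g} \leq \gamma \leq \frac{g+1}{2}$. Then $n_\gamma(\lambda) \geq g+\gamma-2$.
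\end{lemma}

\begin{proof}
Suppose $n_\gamma(\lambda) \leq g+\gamma-3$, and let $\ell$ be the length of row $\gamma+1$. The nonempty rows of a shape have strictly decreasing lengths, so
\[
\binom{\ell+1}{2} \geq 3g-3-n_\gamma(\lambda) \geq 2g-\gamma \quad \mbox{and} \quad n_\gamma(\lambda) \geq \gamma\ell + \binom{\gamma+1}{2}.
\]
Set $x = \ell + \frac{1}{2}$. The first inequality gives $\ell \geq 3$ and $x^2 > 4g-2\gamma$. The second gives
\[
\gamma \left( x + \frac{\gamma-2}{2} \right) \leq g-3.
\]
If $\gamma = 1$, then $g \geq \ell + 3 \geq 6$, so $\gamma < \frac{1}{2}\sqrt{g}$. If $\gamma \geq 2$, then
\[
\left( x + \frac{\gamma-2}{2} \right)^2 \geq x^2 + 2(\gamma-2) > 4g-4,
\]
so $2\gamma\sqrt{g-1} < g-3$, and again $\gamma < \frac{1}{2}\sqrt{g}$. In both cases this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The hypothesis implies that $X$ is not hyperelliptic. After enlarging or shrinking $B$, we may assume $\dim B = 3g-3$. By the Borel fixed point theorem, the closure of the $\GL(V)$-orbit of $B$ in the Grassmannian contains a point fixed by a Borel subgroup. Such a subspace is spanned by monomials, since the weights of $\Sym^2 V$ are distinct, and invariance under the unipotent radical says that it is $S_\lambda$ for some shape $\lambda$.

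A curve doubly covered by $X$ has genus at most $\frac{g+1}{2}$. So Lemma~\ref{lem:rows} and Proposition~\ref{prop:surjective} show that a general translate of $S_\lambda$ maps isomorphically onto $H^0(2K_X)$. This translate lies in the orbit closure of $B$, and the condition is open, so it also holds for a general translate of $B$. The last statement follows by applying this to the finitely many subspaces spanned by $3g-3$ monomials.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periods}]
Given a symplectic basis $a_1, \ldots, a_g, b_1, \ldots, b_g$, let $\omega_1, \ldots, \omega_g$ be the basis of $V$ with $\int_{a_i} \omega_j = \delta_{ij}$, so $\tau_{ij} = \int_{b_i} \omega_j$. The cotangent space to Teichm\"uller space at $X$ is $H^0(2K_X)$, and Rauch's variational formula says that $d\tau_{ij}$ is a nonzero constant multiple of $\omega_i\omega_j$ \cite{Rauch65}.

By Theorem~\ref{thm:uniform}, the bases of $V$ for which any $3g-3$ products are independent form a nonempty Zariski open set, which is invariant under scalars. For $P \in \SL_g(\ZZ)$, transforming the cycles $b_i$ by $P$, and the cycles $a_i$ by its inverse transpose, gives a new symplectic basis, and transforms the differentials $\omega_i$ by $P$. Since $\SL_g(\ZZ)$ is Zariski dense in $\SL_g(\CC)$, some choice of $P$ takes the normalized basis into this open set.
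\end{proof}

\end{document}
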